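\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem*{propertyB}{Property (BDRY)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\smm}{\smallsetminus}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

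\title[Harmonic functions on Tutte embeddings: a short proof]
{Harmonic functions on Tutte embeddings:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discrete harmonic functions, Tutte embeddings, linearized
Monge--Amp\`ere equation, length--area method}
\subjclass[2020]{Primary 60G50; Secondary 30G25, 35J96}

\begin{abstract}
Basok, Chelkak, Laslier and Russkikh showed that if the Maxwell--Cremona
potentials of Tutte embeddings tend to a uniformly convex function~$\vphi$,
then discrete harmonic functions, their conjugates and Green's functions tend
to their counterparts for the linearized Monge--Amp\`ere operator~$\Ll_\vphi$.
We give a short proof, with no smoothness assumption on~$\vphi$ and no local
assumption on the graphs. One length--area inequality yields compactness, the
boundary values and the Sobolev regularity of the limits. Summation by parts
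then identifies the equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and informal overview}
Energy estimates have been used to prove convergence of discrete harmonic
functions since the work of Lusternik~\cite{Lus} and of Courant, Friedrichs and
Lewy~\cite{CFL} on the square grid. Skopenkov~\cite{Sko} carried this method
over to orthodiagonal tilings, and Gurel-Gurevich, Jerison and
Nachmias~\cite{GJN} removed all regularity assumptions on such tilings. General
Tutte embeddings were treated by Basok, Chelkak, Laslier and
Russkikh~\cite{BCLR}. Here the limit is governed by an operator~$\Ll_\vphi$
whose coefficients are only measurable.

The proof in~\cite{BCLR} takes crossing estimates and the Harnack inequality
from the theory of t-embeddings~\cite{CLR}. Its hardest step is to show that a
subsequential limit has a gradient. For $\vphi\in C^3$ this comes from Schauder
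estimates. In general it requires a modification of the graph together with
the regularity theory of t-holomorphic functions.

We reprove the main convergence results, Theorems~1 and~2 of~\cite{BCLR},
without any of these tools. The object we follow is the electric current of a
discrete harmonic function~$H_n$, viewed as a vector measure. If the energies
are bounded, the absolute values of the currents converge along a subsequence
to a function $j\in L^2_\loc$. Averaging over concentric circles in the dual
embedding gives
\begin{equation}\label{eq:intro}
 \limsup_{n\to\infty}\ \osc_{B(p,r)}H_n\ \le\ \frac1r\int_{B(p,Lr)}j
\end{equation}
with a constant~$L$. The right-hand side tends to zero with~$r$, which gives
compactness. After a further division by~$r$ it stays bounded in $L^2_\loc$ as
a function of~$p$, so every limit~$h$ lies in~$W^{1,2}_\loc$. This observation
replaces the hard step of~\cite{BCLR}. The harmonicity of the coordinate
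functions then shows that the limiting current is $A_\vphi\nabla h$, where
$A_\vphi$ is the coefficient matrix of~$\Ll_\vphi$. This determines both the
equation and the limit of the conjugates.

The ingredients have well-known sources. Combining a length--area estimate with
the maximum principle is Lebesgue's idea~\cite{Leb}. Discrete versions are used
to get equicontinuity in \cite{Lus,Sko,GJN} and in \cite[Section~4.1]{BCLR},
and a discrete Caccioppoli estimate is in \cite[Section~4.2]{BCLR}. The link
between the conductances and the Hessian of the potential is noted in
\cite[Remark~1.3]{BCLR}. Our identification of the current is the test function
method of Murat and Tartar~\cite{MT}, in a case where the correctors vanish.
Briane and Casado-D\'iaz~\cite{BC} proved related uniform convergence results
for planar equations with unbounded coefficients. The use of a small power of
the Green function is borrowed from the theory of equations with measure
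data~\cite{BG}.

\subsection{Maxwell--Cremona correspondence}
Let $\Gamma$ be a finite connected graph drawn in $\CC\cong\RR^2$ with straight
non-crossing edges~$e$, which carry conductances $c_e>0$. Faces are regarded as
closed sets. For an oriented edge $e=(vv')$ we write $\vec e=v'-v$, denote its
length by $|e|$ and its midpoint by~$w_e$, and put $d_eF=F(v')-F(v)$. For a
function on faces, $d_e$ is the value to the left of~$e$ minus the value to the
right. With $\Delta F(v)=\sum_{v'\sim v}c_{vv'}(F(v')-F(v))$, summation by
parts reads
\begin{equation}\label{eq:parts}
 \sum_e c_e\,d_eF\,d_e\xi\ =\ -\sum_v\xi(v)\Delta F(v)\ =\
 -\sum_vF(v)\Delta\xi(v).
\end{equation}
We call $F$ harmonic where $\Delta F=0$ and subharmonic where $\Delta F\ge0$.

The graph is a \emph{Tutte embedding} if the function $v\mapsto v$ is harmonic
at all vertices not on the outer face. In this case there is a function $\Psi$
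on bounded faces, the dual embedding, such that
\begin{equation}\label{eq:Psi}
 d_e\Psi=i\,c_e\,\vec e .
\end{equation}
The \emph{Maxwell--Cremona potential} $\Phi$ is a continuous function with
gradient $\Psi(f)$ on each face~$f$. Its normal derivative increases by
$c_e|e|$ across~$e$, so $\Phi$ is convex on convex sets.

Throughout the paper, $\Gamma_n$ are Tutte embeddings whose bounded faces cover
a domain $U\subset\CC$. We assume that their potentials $\Phi_n$ converge
pointwise on~$U$ to a \emph{uniformly convex} function~$\vphi$: for some
$\lambda>0$ and all segments $[a;b]\subset U$,
\begin{equation}\label{eq:conv}
 \lambda|a-b|^2\ \le\ \vphi(a)-2\vphi(\tfrac{a+b}2)+\vphi(b)\ \le\
 \lambda^{-1}|a-b|^2 .
\end{equation}
Property (CONV) of~\cite{BCLR} asks that $\Phi_n$ satisfy~\eqref{eq:conv} above
a scale that tends to zero. It implies~\eqref{eq:conv} in the limit, and we
will not need these scales.

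\subsection{Linearized Monge--Amp\`ere equation}
By~\eqref{eq:conv}, $\vphi\in C^{1,1}_\loc(U)$ and
$\Lambda^{-1}\le D^2\vphi\le\Lambda$ almost everywhere, for some $\Lambda\ge1$.
In particular $\psi=\nabla\vphi$ is $\Lambda$-bi-Lipschitz on each disc
in~$U$. Set
\[
 A=A_\vphi=\cof D^2\vphi=
 \begin{pmatrix}\vphi_{yy}&-\vphi_{xy}\\-\vphi_{xy}&\vphi_{xx}\end{pmatrix},
 \qquad \Ll_\vphi h=-\dv(A\nabla h).
\]
Then $\Lambda^{-1}\le A\le\Lambda$. Since distributional derivatives commute,
the rows of~$A$ are divergence free:
\begin{equation}\label{eq:divA}
 \int A\nabla\eta=0\quad\text{for all compactly supported }\eta\in W^{1,2}(U).
\end{equation}
Solutions of $\Ll_\vphi h=0$ are weak solutions in $W^{1,2}_\loc$. An
\emph{$A$-harmonic conjugate} of~$h$ is a function $h^*$ with
$\nabla h^*=iA\nabla h$, where $i$ acts as the rotation by $\pi/2$.

Let $\Omega\Subset U$ be a domain. The Dirichlet problem has at most one
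solution in $W^{1,2}_\loc(\Omega)\cap C(\overline\Omega)$: test the equation
for the difference~$u$ of two solutions against $(\pm u-\eps)_+$. As
in~\cite{BCLR}, the Green function $G_\Omega(\cdot,y)$, $y\in\Omega$, is the
unique non-negative
$G\in W^{1,2}_\loc(\Omega\smm\{y\})\cap C(\overline\Omega\smm\{y\})$ that
vanishes on~$\partial\Omega$, has integrable gradient near~$y$, and satisfies
\begin{equation}\label{eq:Green}
 \int A\nabla G\cdot\nabla\xi=\xi(y)\quad\text{for all }\xi\in C_0^\infty(\Omega);
\end{equation}
see \cite{LSW,SW} for this classical characterization. For $y\in\partial\Omega$
we put $G_\Omega(\cdot,y)=0$.

\subsection{Main convergence results}
Let $\Omega_n\subset\Omega$ be sets of vertices of~$\Gamma_n$ such that, for
each compact $K\subset\Omega$, all vertices in~$K$ belong to~$\Omega_n$ once
$n$ is large. The choice made in~\cite{BCLR}, namely the main connected
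component of the set of all vertices in~$\Omega$, is of this kind. The graphs
must also be able to detect~$\partial\Omega$.

\begin{propertyB}
At each $p\in\partial\Omega$ at least one of the following holds:
\begin{itemize}
\item[(a)] there are paths $\pi_n$ in $\Gamma_n$ with no vertex in $\Omega_n$
such that $\dist(p,\pi_n)\to0$ and $\liminf\diam\pi_n>0$;
\item[(b)] the exterior $E=\CC\smm\overline\Omega$ is not thin at~$p$, that is,
$\int_0^1\operatorname{cap}(E\cap B(p,t),B(p,2t))\,dt/t=\infty$, where
$\operatorname{cap}$ is the condenser capacity.
\end{itemize}
\end{propertyB}

\begin{rem}\label{rem:bdry}
(i) No condition on $\partial\Omega$ is spelled out in~\cite{BCLR}, but the
statement is false without one. Take the grids
$n^{-1}(\ZZ^2+(\frac12,\frac12))$, the slit disc $\Omega=B(0,1)\smm[0,1)$, and
boundary data~$|w|^2$. No vertex lies on the slit. If $\Omega_n$ consists of
all vertices in~$\Omega$, the discrete solutions therefore tend to~$1$, while
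the continuous solution vanishes at the origin.

(ii) Condition (a) holds for \emph{every} choice of $\Omega_n$ if $p$ is in the
closure of a component of~$E$. This covers all domains bounded by finitely many
disjoint Jordan curves, however rough. It also holds for \emph{every} simply
connected domain, slit or not, if the vertices of faces that meet
$\partial\Omega$ are left out of~$\Omega_n$. Indeed, the boundaries of the
faces that meet a given continuum in~$U$ form a connected subgraph, which
approaches this continuum by Lemma~\ref{lem:geom}(i). In the first case, apply
this to curves in~$E$ that start closer and closer to~$p$. In the second, apply
it to a small non-degenerate continuum in $\CC\smm\Omega$ that contains~$p$.
\end{rem}

\begin{thma}\label{thm:D}
Let $\Phi_n\to\vphi$ with $\vphi$ uniformly convex, and assume
{\rm(BDRY)}. Let $g$ be continuous near~$\partial\Omega$, and let $H_n$ be
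harmonic in~$\Omega_n$ and equal to~$g$ at the vertices outside $\Omega_n$ that
are adjacent to it. Then $H_n$ converge uniformly in~$\overline\Omega$ to the
solution of $\Ll_\vphi h=0$, $h|_{\partial\Omega}=g$.

If $\Omega$ is simply connected, define the conjugates $H_n^*$ on faces by
$d_eH_n^*=c_e\,d_eH_n$. With a suitable choice of additive constants, they
converge to an $A$-harmonic conjugate of~$h$ uniformly on compact subsets
of~$\Omega$.
\end{thma}

Let $G_{\Omega_n}(\cdot,y)$ be the function that vanishes outside $\Omega_n$
and satisfies $-\Delta G_{\Omega_n}(\cdot,y)=\mathbf 1_{\{y\}}$ in~$\Omega_n$.
It is non-negative, and symmetric by~\eqref{eq:parts}.

\begin{thma}\label{thm:G}
Under the same assumptions, $G_{\Omega_n}\to G_\Omega$ uniformly on compact
subsets of $(\overline\Omega\times\overline\Omega)\smm\mathrm{diag}$.
\end{thma}

Here a function on vertices is extended to~$U$ by its value at a nearest
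vertex. We will use the standard criterion: if $F_n(v_n)\to u(w)$ whenever
vertices $v_n$ tend to a point $w$ of a compact set $K\subset U$, then $u$ is
continuous on~$K$ and $F_n\to u$ uniformly on~$K$. The same applies to
functions of two variables.

\subsection{Organization of the paper}
Section~\ref{sec:weak} deals with weak limits of conductances and currents.
Section~\ref{sec:LA} proves the length--area inequality and its consequences.
The theorems are proved in Section~\ref{sec:proofs}, first under condition~(a)
and then, by a barrier argument, in general. The other results of~\cite{BCLR}
(convergence of gradients, and Theorems~3 and~4 there) are not considered here.

\section{Weak limits of conductances and currents}\label{sec:weak}

We first record what the convergence of potentials says about the graphs, and
then turn to functions of bounded energy. Weak convergence of measures is
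tested against continuous compactly supported functions.

\subsection{Conductances}

\begin{lemma}\label{lem:geom}
(i) Let $K\subset U$ be compact. Uniformly over faces $f$ of $\Gamma_n$ and
points $w\in f\cap K$, we have $|\Psi_n(f)-\psi(w)|\to0$ and $\diam f\to0$.

(ii) The matrix measures
$A_n=\sum_ec_e\,(\vec e\otimes\vec e\,)\,\delta_{w_e}$ converge weakly in~$U$
to $A\,d^2w$.
\end{lemma}

\begin{proof}
(i) By convexity, $\Phi_n\to\vphi$ locally uniformly. Fix a small $s>0$. As
$\Psi_n(f)$ is a subgradient of $\Phi_n$ at~$w$, for every unit vector~$a$ we
have
\[
 s\,\Psi_n(f)\cdot a\ \le\ \Phi_n(w+sa)-\Phi_n(w)\ \le\
 s\,\psi(w)\cdot a+\tfrac12\Lambda s^2+o(1).
\]
Since $s$ is arbitrary, the first claim follows. If $f\not\subset B(w,s)$, then
$f$ contains a point $w'$ with $|w'-w|=s$. The first claim, for a larger
compact set, gives $s/\Lambda\le|\psi(w')-\psi(w)|=o(1)$, which is impossible
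for large~$n$.

(ii) By~\eqref{eq:Psi}, the distribution $D^2\Phi_n$ is a measure carried by
the edges. It spreads the mass $c_e\,(i\vec e\,)\otimes(i\vec e\,)$ uniformly
along~$e$. The cofactor map is linear on $2\times2$ matrices. Hence
$\cof D^2\Phi_n$ spreads the mass $c_e\,\vec e\otimes\vec e$ along~$e$, and
converges to~$A$ as a distribution. These matrix measures are non-negative, so
their masses are locally bounded and they converge weakly. By~(i), moving the
mass of each edge to its midpoint does not change the limit.
\end{proof}

\subsection{Energies and currents}
Let $D\subset U$ be open and let $F_n$ be real functions on the vertices
of~$\Gamma_n$. We say that $F_n$ have \emph{locally bounded energy} in~$D$ if,
for each compact $K\subset D$,
\[
 \Ee_K(F_n)=\sum_{e:\,w_e\in K}c_e(d_eF_n)^2
\]
stays bounded as $n\to\infty$. The \emph{current} of $F_n$ and its absolute
value are the measures
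\[
 J_n=\sum_ec_e\,(d_eF_n)\,\vec e\ \delta_{w_e},\qquad
 |J_n|=\sum_ec_e\,|d_eF_n|\,|e|\ \delta_{w_e}.
\]

\begin{lemma}[Caccioppoli estimate]\label{lem:Cacc}
Suppose that on each compact subset of $D$, for large~$n$, the functions $F_n$
are uniformly bounded and $F_n\Delta F_n\ge0$. Then $F_n$ have locally bounded
energy in~$D$.
\end{lemma}

\begin{proof}
Take $0\le\xi\in C_0^\infty(D)$ equal to $1$ near~$K$. Linear functions are
harmonic, so Taylor's formula gives
$|\Delta\xi(v)|\le\|D^2\xi\|_\infty\sum_{e\ni v}c_e|e|^2$. By
Lemma~\ref{lem:geom}, for large $n$ the function $\Delta\xi$ is supported in a
fixed compact subset of~$D$, and $\sum_v|\Delta\xi(v)|=O(1)$. Since
$\Delta(F_n^2)(v)=2F_n(v)\Delta F_n(v)+\sum_{e\ni v}c_e(d_eF_n)^2$, we get
\[
 \Ee_K(F_n)\ \le\ \sum_v\xi\,\Delta(F_n^2)\ =\ \sum_vF_n^2\,\Delta\xi\ =\ O(1).
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:current}
If $F_n$ have locally bounded energy in~$D$, then along a subsequence
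$J_n\to J\,d^2w$ and $|J_n|\to j\,d^2w$ weakly in~$D$, where
$|J|\le j\in L^2_\loc(D)$.
\end{lemma}

\begin{proof}
For a continuous $\xi$ supported in a compact $K\subset D$, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:geom}(ii) give
\[
 \Big(\int|\xi|\,d|J_n|\Big)^2\ \le\ \Ee_K(F_n)\int\xi^2\,d(\tr A_n)\ \le\
 C_K\|\xi\|_{L^2}^2+o(1).
\]
So the masses of $|J_n|$ are locally bounded, and subsequential weak limits
exist. By the same inequality and the Riesz representation theorem, these
limits have densities in~$L^2_\loc$.
\end{proof}

\section{The length--area inequality}\label{sec:LA}

In this section $F_n$ have locally bounded energy in a domain $D\subset U$. We
construct cycles on which $F_n$ oscillate little, and apply them first in the
interior and then at the boundary.

\subsection{Cycles of small oscillation}
Pass to a subsequence given by Lemma~\ref{lem:current}. Let $L=4\Lambda^2$, and
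for $B(p,Lr)\Subset D$ put
\begin{equation}\label{eq:omega}
 \omega(p,r)\ =\ \frac1r\int_{B(p,Lr)}j\ \ \le\ \sqrt\pi\,L\,\|j\|_{L^2(B(p,Lr))}.
\end{equation}
Thus $\omega(p,r)\to0$ as $r\to0$.

\begin{lemma}\label{lem:LA}
Fix $B=B(p,Lr)\Subset D$. For large $n$ there is a simple cycle
$\gamma_n\subset B$ of $\Gamma_n$ that encloses $B(p,r)$ and satisfies
$\osc_{\gamma_n}F_n\le\omega(p,r)+o(1)$.
\end{lemma}

\begin{proof}
Put $\rho(f)=|\Psi_n(f)-\psi(p)|$. By Lemma~\ref{lem:geom}(i),
\[
 \Lambda^{-1}|w-p|-o(1)\ \le\ \rho(f)\ \le\ \Lambda|w-p|+o(1)
 \quad\text{for }w\in f\cap B.
\]
For $t\in[2\Lambda r,3\Lambda r]$, let $W_t$ be the union of the faces that
meet $B$ and have $\rho(f)<t$. For large $n$ and all such~$t$ we have
$B(p,\frac32r)\subset W_t\subset B$. An edge $e$ can lie on $\partial W_t$ only
if $t$ is between the values of $\rho$ on its two sides. These values differ by
at most $|d_e\Psi_n|=c_e|e|$. Therefore
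\[
 \int_{2\Lambda r}^{3\Lambda r}\sum_{e\subset\partial W_t}|d_eF_n|\,dt\ \le\
 |J_n|(B)\ =\ r\,\omega(p,r)+o(1).
\]
So for some $t$ the sum under the integral is at most $\omega(p,r)+o(1)$. The
oriented boundary of $W_t$ splits into simple cycles, whose winding numbers
about $p$ add up to~$1$. Let $\gamma_n$ be one with non-zero winding number. It
does not meet $B(p,r)$, hence it encloses this disc.
\end{proof}

We say that a function \emph{obeys the maximum principle} in a disc if, for
each simple cycle $\gamma$ in that disc, its values inside $\gamma$ do not
exceed its maximum on~$\gamma$. By planarity, this is true of subharmonic
functions, and hence of increasing functions of them.

\subsection{Compactness and identification of the current}

\begin{prop}\label{prop:int}
Let $F_n$ have locally bounded energy in~$D$ and be bounded along some sequence
of vertices converging to a point of~$D$. Suppose that in each disc
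$B\Subset D$ both $F_n$ and $-F_n$ obey the maximum principle for large~$n$.
Then, along a subsequence, $F_n$ converge locally uniformly to a function
$u\in C(D)\cap W^{1,2}_\loc(D)$, and $J_n\to A\nabla u\,d^2w$ weakly in~$D$.
\end{prop}

\begin{proof}
Along the subsequence chosen above, Lemma~\ref{lem:LA} and the maximum
principle give the inequality announced in~\eqref{eq:intro}:
\begin{equation}\label{eq:osc}
 \limsup_{n\to\infty}\ \osc_{B(p,r)}F_n\ \le\ \omega(p,r),
\end{equation}
where the oscillation is over vertices. So $F_n$ are asymptotically
equicontinuous at every point. As $D$ is connected, they are locally bounded.
By the Arzel\`a--Ascoli argument, a further subsequence converges locally
uniformly to a continuous function~$u$.

For a small vector $a$, inequality~\eqref{eq:osc} gives
\[
 \frac{|u(w+a)-u(w)|}{|a|}\ \le\ \frac1{|a|^2}\int_{B(w,L|a|)}j .
\]
The right-hand side is $\pi L^2$ times the average of $j$ over a disc centered
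at~$w$. Averaging does not increase the $L^2$ norm, so the difference quotients
of $u$ are bounded in $L^2_\loc(D)$. Hence $u\in W^{1,2}_\loc(D)$.

Now let $\xi\in C_0^\infty(D)$. Apply~\eqref{eq:parts} to $\xi F_n$ and the
harmonic function $v\mapsto v$:
\[
 0\ =\ \sum_ec_e\,d_e(\xi F_n)\,\vec e\ =\
 \sum_{e=(vv')}\xi(v')\,c_e\,(d_eF_n)\,\vec e\ +
 \sum_{e=(vv')}F_n(v)\,c_e\,(d_e\xi)\,\vec e .
\]
The first sum on the right tends to $\int\xi J$. Since
$d_e\xi=\nabla\xi(w_e)\cdot\vec e+o(|e|)$, the second tends to
$\int uA\nabla\xi$ by Lemma~\ref{lem:geom}(ii). By~\eqref{eq:divA} with
$\eta=\xi u$, the last integral equals $-\int\xi A\nabla u$. Thus
$J=A\nabla u$.
\end{proof}

\subsection{Boundary values}

\begin{prop}\label{prop:bdry}
Let $D\subset U$ be a disc centered at a point $p\in\partial\Omega$ at which
condition {\rm(a)} holds. Suppose that, in~$D$ and for large~$n$, the functions
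$F_n\ge0$ have locally bounded energy, obey the maximum principle, and vanish
at the vertices not in~$\Omega_n$. Then $F_n(v_n)\to0$ whenever $v_n\to p$.
\end{prop}

\begin{proof}
Every subsequence has a further subsequence as in Lemma~\ref{lem:current}, and
it is enough to argue along the latter. Fix a small~$r$. For large $n$ the path
$\pi_n$ meets $B(p,r)$ and leaves $B(p,Lr)$, so it shares a vertex with the
cycle~$\gamma_n$. At this vertex $F_n=0$. Hence
\[
 F_n(v_n)\ \le\ \max_{\gamma_n}F_n\ =\ \osc_{\gamma_n}F_n\ \le\ \omega(p,r)+o(1).
\]
Let $n\to\infty$ and then $r\to0$.
\end{proof}

\section{Convergence of discrete harmonic functions}\label{sec:proofs}

In Sections~\ref{sub:D} and~\ref{sub:G} we assume that condition~(a) holds at
every boundary point. Section~\ref{sub:thin} allows condition~(b) as well.

\subsection{Proof of Theorem~\ref{thm:D} under condition (a)}\label{sub:D}
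We may assume that $g$ is bounded and continuous on all of~$\CC$, and we set
$H_n=g$ outside~$\Omega_n$. Then $|H_n|\le\sup|g|$.

\smallskip\noindent\emph{The equation.}
By Lemma~\ref{lem:Cacc} and Proposition~\ref{prop:int}, every subsequence has a
further one along which $H_n\to h\in C(\Omega)\cap W^{1,2}_\loc(\Omega)$
locally uniformly and the currents $J_n$ of $H_n$ converge to $A\nabla h$. For
$\xi\in C_0^\infty(\Omega)$ and large~$n$,
\begin{equation}\label{eq:weak}
 -\sum_v\xi\,\Delta H_n\ =\ \sum_ec_e\,d_eH_n\,d_e\xi\ =\
 \int\nabla\xi\cdot dJ_n+o(1)\ \longrightarrow\ \int A\nabla h\cdot\nabla\xi .
\end{equation}
The left-hand side is zero, so $\Ll_\vphi h=0$.

\smallskip\noindent\emph{The boundary values.}
Let $p\in\partial\Omega$ and $\eps>0$. Take a disc $D\subset U$ centered at $p$
on which $|g-g(p)|\le\eps$, and put
\begin{equation}\label{eq:Fbdry}
 F_n=\big(|H_n-g(p)|-\eps\big)_+ .
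\end{equation}
This function is subharmonic in~$\Omega_n$, being a convex function of~$H_n$.
At the other vertices of $D$ it takes its minimal value~$0$, so it is
subharmonic there too. Lemma~\ref{lem:Cacc} and Proposition~\ref{prop:bdry}
give $F_n(v_n)\to0$ whenever $v_n\to p$. As $\eps$ is arbitrary,
$H_n(v_n)\to g(p)$. So $h$, extended by~$g$, is continuous on
$\overline\Omega$, and the convergence is uniform there. The Dirichlet problem
has at most one solution, so the whole sequence converges.

\smallskip\noindent\emph{The conjugates.}
Let $\Omega$ be simply connected. Since $H_n$ is harmonic, $H_n^*$ is well
defined on each Jordan domain $\Omega'\Subset\Omega$ for large~$n$. We view it
as a piecewise constant function, normalized to vanish on a face that contains
a fixed point $p_0\in\Omega$. The increments $c_e^{-1}d_eH_n^*=d_eH_n$ add up
to zero around each face, so $H_n^*$ is harmonic on the dual graph with
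conductances~$c_e^{-1}$.

Take a subsequence as above, and let $B(p,Lr)\Subset\Omega$. An edge $e$ meets
the circle $S_t=\partial B(p,t)$ for a set of radii $t$ of length at
most~$|e|$. Hence, for large~$n$,
\[
 \int_r^{2r}\sum_{e:\,e\cap S_t\ne\varnothing}|d_eH_n^*|\,dt\ \le\
 |J_n|(B(p,Lr))\ =\ r\,\omega(p,r)+o(1).
\]
So there is a circle $S_t$, $r<t<2r$, that avoids the vertices and on which
$H_n^*$ oscillates by at most $\omega(p,r)+o(1)$. By the maximum principle on
the dual graph, \eqref{eq:osc} holds for~$H_n^*$. A further subsequence
therefore converges locally uniformly to a continuous $h^*$ with $h^*(p_0)=0$.

The distribution $\nabla H_n^*$ spreads the mass
$(d_eH_n^*)\,i\vec e=i\,c_e(d_eH_n)\,\vec e$ uniformly along each edge~$e$. It
thus has the same limit as~$iJ_n$, that is, $\nabla h^*=iA\nabla h$. This
determines~$h^*$, so the whole sequence converges.\qed

\subsection{Proof of Theorem~\ref{thm:G} under condition (a)}\label{sub:G}
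Let vertices $x_n,y_n$ tend to distinct points $x,y\in\overline\Omega$, and put
$G_n=G_{\Omega_n}(\cdot,y_n)$. We must show that $G_n(x_n)\to G_\Omega(x,y)$.

\smallskip\noindent\emph{An energy bound.}
Let
\[
 \theta(s)=(1+s)^{1/3}-1,\qquad
 \Theta(s)=\int_0^s\theta'(t)^2\,dt\le\tfrac13,\qquad F_n=\theta(G_n).
\]
By the Cauchy--Schwarz inequality,
$(\theta(b)-\theta(a))^2\le(b-a)(\Theta(b)-\Theta(a))$. Since $\Theta(G_n)$
vanishes outside~$\Omega_n$, identity~\eqref{eq:parts} gives
\begin{equation}\label{eq:Genergy}
 \sum_ec_e(d_eF_n)^2\ \le\ \sum_ec_e\,d_eG_n\,d_e\Theta(G_n)\ =\
 \Theta(G_n(y_n))\ \le\ \tfrac13 .
\end{equation}

\smallskip\noindent\emph{The boundary values.}
The function $G_n$ is subharmonic at all vertices except~$y_n$. So
Proposition~\ref{prop:bdry} applies to~$F_n$, and
\begin{equation}\label{eq:Gbdry}
 G_n(v_n)\to0\quad\text{whenever }v_n\to p\in\partial\Omega\smm\{y\}.
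\end{equation}
This settles the case $x\in\partial\Omega$ and, by symmetry, the case
$y\in\partial\Omega$. From now on $x,y\in\Omega$.

\smallskip\noindent\emph{The equation.}
By~\eqref{eq:Gbdry}, $F_n\le1$ in some neighborhood of a boundary point for
large~$n$. So Proposition~\ref{prop:int} applies to $F_n$ in the domain
$\Omega\smm\{y\}$. Along a subsequence, $F_n\to u$ and $G_n\to G=(1+u)^3-1\ge0$
locally uniformly there. By~\eqref{eq:Gbdry}, $G$ extends continuously by zero
to~$\partial\Omega$.

Lemma~\ref{lem:Cacc} and Proposition~\ref{prop:int} now apply to $G_n$ itself
in $\Omega\smm\{y\}$. Let $\xi\in C_0^\infty(\Omega)$ be constant near~$y$, so
that $\nabla\xi$ has compact support in $\Omega\smm\{y\}$. Then the
computation~\eqref{eq:weak} is valid for~$G_n$, and its left-hand side
equals~$\xi(y_n)$. This proves~\eqref{eq:Green} for such~$\xi$.

\smallskip\noindent\emph{The pole.}
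The currents of $F_n$ converge to $A\nabla u$ in $\Omega\smm\{y\}$.
By~\eqref{eq:Genergy}, Lemma~\ref{lem:current} applies to them in all
of~$\Omega$. Hence $\nabla u$ is square integrable near~$y$. A point is
removable for such functions, so $u\in W^{1,2}\subset L^4$ near~$y$, and
\[
 \nabla G=3(1+u)^2\,\nabla u\in L^1\quad\text{near }y.
\]
Given any $\xi\in C_0^\infty(\Omega)$, apply~\eqref{eq:Green} to
$\xi_s(w)=\xi(w)-(\xi(w)-\xi(y))\,\chi((w-y)/s)$, where
$\chi\in C_0^\infty(B(0,1))$ equals $1$ near~$0$. The gradients $\nabla\xi_s$
are uniformly bounded and equal $\nabla\xi$ outside $B(y,s)$. Letting $s\to0$
gives~\eqref{eq:Green} for~$\xi$. Thus $G=G_\Omega(\cdot,y)$. The argument can
be started from any subsequence, so the whole sequence converges.\qed

\subsection{Proof of Theorems~\ref{thm:D} and~\ref{thm:G} in the general case}
\label{sub:thin}
Let condition~(b) hold at $p\in\partial\Omega$. Condition~(a) at $p$ was used
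only to show that $V_n(v_n)\to0$ as $v_n\to p$, where $V_n$ is either the
function~\eqref{eq:Fbdry} or $G_n$ with $y\ne p$. We obtain this instead by
approximating $\Omega$ from outside, an idea due to Keldysh~\cite{Kel}. We use
the classical fine continuity theorem \cite[Chapter~12]{HKM}: \emph{if $u$ is
subharmonic near $p$ for a uniformly elliptic operator in divergence form, and
a set $E\not\ni p$ is not thin at~$p$, then
$u(p)=\limsup_{E\ni w\to p}u(w)$.}

Choose decreasing domains $\Omega\Subset\Omega^k\Subset U$ with
$\bigcap_k\Omega^k=\overline\Omega$, each bounded by finitely many disjoint
Jordan curves, and let $\Omega_n^k$ be the set of all vertices in~$\Omega^k$.
By Remark~\ref{rem:bdry}(ii), both theorems are already proved for~$\Omega^k$.
Put $q(w)=|w-p|^2$. Let $Q_n^k$ and $h^k$ be the discrete and continuous
solutions in $\Omega^k$ with boundary data~$q$, extended by $q$ outside. As
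$\Delta q\ge0$ in~$U$, we have $Q_n^k\ge q$.

In a small disc $B(p,2R)$ and for large~$n$, the functions $V_n$ are
subharmonic, vanish outside~$\Omega_n$, and are bounded by a constant~$M$. (For
$G_n$ the bound follows from $G_n\le G_{\Omega_n^1}(\cdot,y_n)$.) The maximum
principle in $\Omega_n\cap B(p,R)$ gives $V_n\le MR^{-2}Q_n^k$ on $B(p,R)$.
Hence
\[
 \limsup_{n\to\infty}V_n(v_n)\ \le\ MR^{-2}\,h^k(p)\quad\text{for every }k.
\]
By~\eqref{eq:divA}, $\dv(A\nabla q)=2\tr A\ge0$, so $q$ is
$\Ll_\vphi$-subharmonic. Its Poisson modifications $h^k\ge q$ are therefore
$\Ll_\vphi$-subharmonic in~$U$ and decrease with~$k$. Their limit is
$\Ll_\vphi$-subharmonic and equals $q$ on $U\smm\overline\Omega$. By~(b) and
fine continuity, $\lim_kh^k(p)=q(p)=0$. Thus $V_n(v_n)\to0$, and both theorems
follow.\qed

\end{document}
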